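\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\name}[1]{{\normalfont\scshape[#1]}\newline}

\title{Coloring perfect matchings in Pfaffian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a perfect matching $M$ of a graph $G$, the \emph{$M$-chromatic number} $\chi(G,M)$ is the least number of colors with which the edges of $M$ may be colored so that no $M$-alternating cycle is monochromatic. For bipartite graphs, this is the dichromatic number of the associated digraph.

Millani, Steiner and Wiederrecht proved that $\chi(G,M)\le 2$ for bipartite Pfaffian graphs. They observed that the triangular prism needs three colors, and conjectured that two colors suffice for solid Pfaffian graphs.

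We prove their conjecture in a stronger form: two colors suffice for every Pfaffian graph that has no conformal bisubdivision of the prism. We also show that sixteen colors suffice for all Pfaffian graphs, and that infinitely many of them need four. Lastly, in an arbitrary graph, large $M$-chromatic number forces a conformal bisubdivision of any given bipartite graph that has a perfect matching.
\end{abstract}

\section{The $M$-chromatic number}

Graphs in this paper are finite and simple. Whenever a contraction creates parallel edges, we retain one of them, giving preference to an edge of the matching at hand. Our terminology is that of~\cite{LP,LM}. A graph is \emph{matchable} if it has a perfect matching; it is \emph{matching covered} if it is connected, has an edge, and has every edge in a perfect matching. A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ is matchable. A \emph{bisubdivision} of a graph is obtained by replacing its edges with internally disjoint paths of odd length.

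Let $M$ be a perfect matching of $G$. Since its edges are the objects to be colored, we call them \emph{nodes}. A coloring of the nodes is \emph{proper} if every $M$-alternating cycle contains two nodes of different colors. The \emph{$M$-chromatic number} $\chi(G,M)$ is the least number of colors in a proper coloring. Equivalently, it is the least number of parts into which $M$ may be split so that each part is the only perfect matching of the subgraph induced by its ends.

If $G$ is bipartite, then directing all edges from one color class to the other, and contracting $M$, gives a digraph whose dichromatic number is $\chi(G,M)$. Millani, Steiner and Wiederrecht~\cite{MSW} used this correspondence to prove that $\chi(G,M)\le2$ for every bipartite Pfaffian graph $G$. Bipartiteness cannot simply be dropped. The triangular prism $\overline{C_6}$, henceforth the \emph{prism}, is planar and hence Pfaffian. Any two of its three rungs lie on an alternating $4$-cycle, and so the rungs need three colors.

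We say that a graph is \emph{prism-free} if it has no conformal subgraph that is a bisubdivision of the prism. The two-color bound was verified in~\cite{MSW} for planar prism-free graphs, and the following was proposed there. (Solid graphs are defined in Section~\ref{sec:solid}; they include all bipartite matching covered graphs.)

\begin{conj}\label{conj}
If $G$ is a solid Pfaffian graph, then $\chi(G,M)\le 2$ for every perfect matching $M$.
\end{conj}

We prove that two colors suffice for all prism-free Pfaffian graphs (Theorem~\ref{thm:two}). This settles Conjecture~\ref{conj}, and shows that the prism is the only obstruction among Pfaffian graphs.

We then turn to Pfaffian graphs in general. No structure theorem is available for these, and they may have quadratically many edges~\cite{NT}. Nevertheless, their $M$-chromatic number is at most sixteen (Theorem~\ref{thm:main}). We know of no earlier constant bound. We do not determine the best constant; it is at least four.

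Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} proved that digraphs of large dichromatic number contain a subdivision of any given digraph. M\'esz\'aros and Steiner~\cite{MS} related the dichromatic number to complete directed minors. In the language of matchings, these results concern bipartite graphs. We extend the first of them to all graphs (Theorem~\ref{thm:subdiv}).

\bigskip
\noindent{\bf Organization of this paper}
\medskip

Sections~\ref{sec:pf} and~\ref{sec:bic} describe the operations that we use. In Section~\ref{sec:tight}, we reduce the two-color problem to bricks and braces, and locate a vertex of degree at most three. Section~\ref{sec:two} contains the proof of Conjecture~\ref{conj}. In Section~\ref{sec:levels}, we decompose an arbitrary perfect matching into levels, and deduce the result on bisubdivisions. In Section~\ref{sec:sixteen}, we combine this decomposition with Pfaffian orientations to obtain the general bound.

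\subsection{Pfaffian graphs}\label{sec:pf}

Fix an orientation of $G$ and a linear order of $V(G)$. The \emph{sign} of a perfect matching with arcs $u_1v_1,u_2v_2,\dots$ is the sign of the permutation $(u_1,v_1,u_2,v_2,\dots)$. The orientation is \emph{Pfaffian} if all perfect matchings have the same sign, and $G$ is \emph{Pfaffian} if it has such an orientation. Planar graphs are Pfaffian, $K_{3,3}$ is not, and conformal subgraphs of Pfaffian graphs are Pfaffian; see \cite[Chapter~8]{LP}.

For an edge $uv$, let $s(u,v)=1$ if it is directed from $u$ to $v$, and $s(u,v)=-1$ otherwise. The \emph{sign} $s(Q)$ of a walk $Q$ is the product of these numbers along $Q$. The sign of an even cycle does not depend on the direction of traversal. It is also unaffected by \emph{switching} at a vertex, that is, by reversing all edges incident with that vertex.

\begin{prop}[{\cite[Theorem~8.3.2]{LP}}]\label{prop:sign}
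For an oriented graph with a perfect matching $M$, the following are equivalent: (i) the orientation is Pfaffian; (ii) every conformal even cycle has sign $-1$; (iii) every $M$-alternating cycle has sign $-1$.
\end{prop}

For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$. When $|X|$ is odd, a vertex $x\in X$ is \emph{outer} if $G[X]-x$ is matchable. To \emph{shrink} $X$ is to delete each edge of $\partial(X)$ whose end in $X$ is not outer, and then to contract $X$ to a single vertex. The following is known for the contraction of tight cuts and of odd cycles (see~\cite{LM,NT}), and the usual argument applies.

\begin{lem}\name{Shrinking Lemma}\label{lem:shrink}
Shrinking an odd set in a Pfaffian graph yields a Pfaffian graph.
\end{lem}
\begin{proof}
Let $G'$ arise from $G$ by shrinking $X$ to $y$, and let it inherit a Pfaffian orientation of $G$. Order $V(G)$ with $X$ first, and $V(G')$ with $y$ first, in the same way elsewhere. For each outer vertex $x$, fix a perfect matching $N_x$ of $G[X]-x$. Let $\tau(x)$ be the sign of the permutation of $X$ that lists the arcs of $N_x$ followed by $x$.

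Consider a perfect matching $N'$ of $G'$ whose edge at $y$ comes from an edge at $x$. Then $N'\cup N_x$ is a perfect matching of $G$, and its sign is $\tau(x)$ times that of $N'$. Thus, reversing each edge at $y$ that comes from a vertex $x$ with $\tau(x)=-1$ gives a Pfaffian orientation of $G'$.
\end{proof}

\subsection{Bicontraction}\label{sec:bic}

If a vertex $v$ has exactly two neighbors $u$ and $w$, then to \emph{bicontract} $v$ is to shrink $\{u,v,w\}$. Both $u$ and $w$ are outer, so no edge of the cut is deleted.

\begin{lem}\label{lem:bic}
The class of prism-free Pfaffian graphs is closed under taking conformal subgraphs and under bicontraction.
\end{lem}
\begin{proof}
The first assertion is immediate. For the second, by Lemma~\ref{lem:shrink}, it suffices to lift a conformal bisubdivision $H$ of the prism from the bicontracted graph to the original one. Let $N$ be a perfect matching of the vertices outside $H$. At most three edges of $E(H)\cup N$ meet the contraction vertex. If all of them come from $u$, add $vw$ to $N$; proceed symmetrically if all come from $w$. Otherwise, they belong to $H$, and one of $u$ and $w$ accounts for exactly one of them. Inserting the path $uvw$ then subdivides that edge twice.
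\end{proof}

\section{Reduction to bricks and braces}\label{sec:tight}

\subsection{Tight cuts}

A cut $\partial(X)$ of a matching covered graph is \emph{tight} if every perfect matching has exactly one edge in it, and \emph{nontrivial} if both shores have at least two vertices. Contracting either shore of a tight cut is a shrinking, and it gives a matching covered graph. A matching covered graph without nontrivial tight cuts is a \emph{brace} if it is bipartite, and a \emph{brick} otherwise. The \emph{bricks of $G$} are those obtained by repeated tight cut contractions; they do not depend on the choice of cuts~\cite{Lov}.

The next lemma is from~\cite{MSW}; we include its short proof.

\begin{lem}\label{lem:tight}
Let $G_1$ and $G_2$ be the contractions of a tight cut $\partial(X)$ of $G$, and let $M_1$ and $M_2$ be the perfect matchings induced by $M$. Then $\chi(G,M)\le\max\{\chi(G_1,M_1),\chi(G_2,M_2)\}$.
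\end{lem}
\begin{proof}
Choose optimal colorings of $M_1$ and $M_2$ that agree on the node $e$ in $\partial(X)$, and combine them. An alternating cycle that avoids $\partial(X)$ is an alternating cycle of $G_1$ or of $G_2$. If an alternating cycle $C$ meets $\partial(X)$ then, since $M\triangle E(C)$ is a perfect matching, it meets $\partial(X)$ in $e$ and exactly one other edge. Some shore contains another node of $C$, and contracting the opposite shore turns $C$ into an alternating cycle. In neither case is the cycle monochromatic.
\end{proof}

We shall use three results on prism-free graphs. The first two are due to Kothari and Murty~\cite{KM}, and the third to Lucchesi, Carvalho, Kothari and Murty~\cite{LCKM}.

\begin{thm}\name{Prism-free Bricks}\label{thm:known}
(i) A matching covered graph is prism-free if and only if each of its bricks is prism-free.\\
(ii) Every planar prism-free brick is an odd wheel, a staircase or the tricorn. In particular, it has a vertex of degree three.\\
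(iii) Every nonplanar prism-free brick is solid or is the Petersen graph.
\end{thm}

\subsection{Solid and Pfaffian implies a vertex of degree three}\label{sec:solid}

A cut of a matching covered graph is \emph{separating} if both of its contractions are matching covered. The graph is \emph{solid} if every separating cut is tight; equivalently, if all of its bricks are solid (see~\cite{LM}). Carvalho, Lucchesi and Murty~\cite{CLM} proved that the perfect matching polytope of a solid brick consists of all nonnegative vectors that sum to one at each vertex. This has the following consequence.

\begin{prop}\label{prop:even}
If disjoint cycles and edges cover the vertices of a solid brick, then all of these cycles are even. Consequently, every solid graph is prism-free.
\end{prop}
\begin{proof}
Assign $1/2$ to the edges of the cycles and $1$ to the remaining edges of the cover. This vector is a convex combination of perfect matchings. It vanishes on the cut around each of the cycles, so none of them is odd. A conformal bisubdivision of the prism would give a cover with two odd cycles. Now apply Theorem~\ref{thm:known}(i).
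\end{proof}

Robertson, Seymour and Thomas~\cite[(7.3)]{RST} proved that a Pfaffian brace on $n\ge3$ vertices has at most $2n-4$ edges. We need a standard consequence of this bound.

\begin{lem}\label{lem:bip}
Every bipartite Pfaffian matching covered graph $B$ has a vertex of degree at most three.
\end{lem}
\begin{proof}
This is clear if $B$ is a brace. Otherwise, let $X$ be a minimal shore of a nontrivial tight cut, and contract its complement to a vertex $y$. The result is a Pfaffian brace, say of order $2r$. One color class of $B$ has exactly $r-1$ vertices in $X$, and these are incident with no edge of $\partial(X)$~\cite{Lov}. Together with $y$, they form a color class of the brace. Their degrees thus sum to less than $4r-4$, both in the brace and in $B$.
\end{proof}

\begin{lem}\name{Solid Pfaffian Bricks have Cubic Vertices}\label{lem:solid}
Every solid Pfaffian brick $G$ has a vertex of degree at most three.
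\end{lem}
\begin{proof}
Let $B$ be the bipartite double cover of $G$: it has vertices $v^+$ and $v^-$ for each $v\in V(G)$, and edges $u^+v^-$ and $v^+u^-$ for each edge $uv$. It is connected because $G$ is connected and nonbipartite. It is matching covered because each perfect matching of $G$ lifts to one of $B$.

Take a Pfaffian orientation of $G$, and direct $u^+v^-$ away from $u^+$ precisely when $s(u,v)=1$. The perfect matchings of $B$ correspond to those permutations $\pi$ of $V(G)$ that map each vertex to a neighbor. Up to a factor independent of $\pi$, the sign of such a matching is
\[
\operatorname{sgn}(\pi)\prod_{v\in V(G)} s(v,\pi(v)).
\]
By Proposition~\ref{prop:even}, every cycle of $\pi$ is even, and so contributes $-1$ to $\operatorname{sgn}(\pi)$. It also contributes $-1$ to the product. For a transposition, this is because $s(u,v)s(v,u)=-1$. A longer cycle is conformal in $G$, since all other cycles of $\pi$ are even, and so Proposition~\ref{prop:sign} applies.

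Hence $B$ is Pfaffian. Since $v^+$ and $v^-$ have the same degree as $v$, Lemma~\ref{lem:bip} completes the proof.
\end{proof}

\section{Prism-free Pfaffian graphs}\label{sec:two}

It remains to show that a vertex of degree at most three is reducible. We adapt the reduction used for digraphs in~\cite{MSW}. The nonbipartite setting introduces one new configuration, and that configuration is a prism.

\begin{thm}\name{Two Colors for Prism-free Pfaffian Graphs}\label{thm:two}
If $G$ is Pfaffian and prism-free, then $\chi(G,M)\le2$ for every perfect matching $M$.
\end{thm}
\begin{proof}
Choose a counterexample with as few vertices as possible and, subject to that, as few edges as possible. An edge that lies in no perfect matching lies on no alternating cycle, and components may be colored separately. So $G$ is matching covered. By Lemmas~\ref{lem:shrink} and~\ref{lem:tight} and Theorem~\ref{thm:known}(i), it is a brick or a brace. By Theorem~\ref{thm:known}(ii),(iii) and Lemmas~\ref{lem:bip} and~\ref{lem:solid}, it has a vertex $v$ of degree at most three.

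For each vertex $x$, let $x'$ denote its mate in $M$, and let $p:=vv'$. Each smaller graph used below is Pfaffian and prism-free by Lemma~\ref{lem:bic}, and so its perfect matchings have proper $2$-colorings.

If all neighbors of $v$ other than $v'$ are ends of a single node $q$, then color $M-p$ properly in $G-v-v'$, and give $p$ the color not used on $q$. This coloring is proper; a contradiction. Thus $v$ has neighbors $v',w,u$, where the nodes $q:=ww'$ and $r:=uu'$ are distinct.

\smallskip
\noindent{\bf Case 1:} one of $v'w'$ and $v'u'$ is not an edge.

Adjust notation so that $v'w'$ is not an edge. Obtain $G'$ from $G-vu$ by bicontracting $v$, and color its perfect matching $M-p$ properly. As $G-v-v'$ is a subgraph of $G'$, no alternating cycle of $G$ that avoids $p$ is monochromatic.

If $q$ and $r$ have the same color, give $p$ the other color, and we are done. Otherwise, give $p$ the color of $q$. A monochromatic alternating cycle through $p$ then contains the path $v'vww'$. It has length at least six, since $v'w'$ is not an edge. It therefore contracts to a monochromatic alternating cycle of $G'$, which is impossible.

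\smallskip
\noindent{\bf Case 2:} both $v'w'$ and $v'u'$ are edges.

We first claim that no alternating cycle $D$ of $G-v-v'$ contains both $q$ and $r$. Otherwise, $D-q-r$ consists of two odd paths, each joining an end of $q$ to an end of $r$. Add to $D$ the edges $vv'$, $vw$, $vu$, $v'w'$ and $v'u'$. The resulting subgraph is conformal. If one of the paths joins $w$ to $u$, it is a bisubdivision of the prism. If not, it is a bisubdivision of $K_{3,3}$, and so it is not Pfaffian by Lemma~\ref{lem:shrink}. This proves the claim.

Now delete all edges at $v'$ except $v'w'$ and $v'u'$, and bicontract both $v$ and $v'$. In the resulting graph $G'$, the nodes $q$ and $r$ merge into one edge, which forms a perfect matching together with $M-\{p,q,r\}$. Color this matching properly. Give $q$ and $r$ the color of the merged edge, and give $p$ the other color. An alternating cycle through $p$ contains $q$ or $r$. By the claim, any other alternating cycle of $G$ becomes an alternating cycle of $G'$. So the coloring is proper; a contradiction.
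\end{proof}

By Proposition~\ref{prop:even}, this proves Conjecture~\ref{conj}.

\begin{cor}\name{Two Colors for Solid Pfaffian Graphs}
If $G$ is solid and Pfaffian, then $\chi(G,M)\le2$ for every perfect matching $M$.\qed
\end{cor}

\section{Elementary sets and levels}\label{sec:levels}

In this section, $G$ is an arbitrary graph with a perfect matching $M$. For $W\subseteq M$, let $V(W)$ be the set of ends of its nodes, and let $G[W]$ be the subgraph induced by $V(W)$. We write $\chi(W)$ for $\chi(G[W],W)$. A \emph{cycle in $W$} means an $M$-alternating cycle of $G[W]$.

A nonempty set $Z\subseteq M$ is \emph{elementary} if, for each partition of $Z$ into two nonempty parts, some cycle in $Z$ meets both parts. This says precisely that $G[Z]$ is an elementary graph in the sense of~\cite{LP}. Two facts follow from the definition. Firstly, every $W\subseteq M$ may be partitioned into elementary sets so that each cycle in $W$ lies in one of them. Secondly, an elementary set remains elementary upon adding the nodes of an alternating cycle that meets it.

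For $x,y\in V(Z)$, write $x\sim y$ if $x=y$ or $G[Z]-x-y$ is not matchable. By a theorem of Kotzig and Lov\'asz \cite[Theorem~5.2.2]{LP}, this is an equivalence relation when $Z$ is elementary.

A node $p\notin Z$ is \emph{attached} to $Z$ if it lies on a cycle in $Z+p$. Fix such a cycle. For each end $t$ of $p$, let $\phi(t)$ be the neighbor of $t$ on this cycle that belongs to $V(Z)$. The remainder of the cycle is an alternating path that starts and ends with nodes. Hence
\begin{equation}\label{eq:attach}
\phi(a)\not\sim\phi(b)\qquad\text{for every node $ab$ attached to $Z$.}
\end{equation}
When several elementary sets $Z_i$ are present, we write $\phi_i$ for the corresponding maps.

\subsection{Ears}

An \emph{ear} of $Z$ is an inclusion-minimal set $N\subseteq M-Z$ such that some cycle in $Z\cup N$ meets both $Z$ and $N$. By minimality, every such cycle contains all of $N$. Note that any alternating cycle that meets both $Z$ and $M-Z$ contains an ear of $Z$. The ears of size one are the attached nodes.

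M\'esz\'aros and Steiner~\cite{MS} grow strongly connected $2$-colorable subdigraphs by coloring a shortest ear alternately. This does not suffice in a nonbipartite graph, since an alternating cycle may traverse a node of the ear backwards. One additional bit of information takes care of such cycles.

\begin{lem}\name{Ear Coloring Lemma}\label{lem:ear}
Every ear $N$ of $Z$ with $|N|\ge2$ has a nonconstant proper coloring with at most four colors.
\end{lem}
\begin{proof}
Let $a_0b_0a_1b_1\dots a_mb_ma_0$ be a cycle in $Z\cup N$ that contains $N$, where each $p_i:=a_ib_i$ is a node and $p_0\in Z$. List the nodes of $N$ in order of their indices, and let the \emph{parity} of a node be that of its position in this list. A node $p_i\in N$ is \emph{marked} if $b_fb_i$ is an edge for some $p_f\in N$ with $f<i$. Color each node by its parity and by whether it is marked. This coloring is nonconstant.

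Suppose that $D$ is a monochromatic cycle in $N$. Between any two nodes of $D$ in the list, there is a node of $N$ of the other parity. Therefore $D$ has no edge $b_ia_j$ with $i<j$. Indeed, the cycle $a_0\dots b_ia_j\dots b_ma_0$ would meet both $Z$ and $N$ without containing $N$.

Let $p_h$ and $p_j$ be the nodes of $D$ of least and greatest index. By the preceding paragraph, the edge of $D-M$ at $b_h$ has the form $b_hb_i$. So $p_i$ is marked, and hence all nodes of $D$ are marked. Likewise, the edge of $D-M$ at $a_j$ has the form $a_ca_j$, where $c<j$. As $p_c$ is marked, there is an edge $b_fb_c$ with $p_f\in N$ and $f<c$. Now
\[
a_0\dots b_f\,b_c\,a_c\,a_j\,b_j\dots b_ma_0
\]
is a cycle in $Z\cup N$. It meets both $Z$ and $N$, and it misses a node of $N$ between $p_c$ and $p_j$; a contradiction.
\end{proof}

\subsection{Levels}

The next lemma plays the role that breadth-first levels play in~\cite{ACHLMT}.

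\begin{lem}\name{Level Lemma}\label{lem:level}
Let $k\ge4$, and let $W\subseteq M$ satisfy $\chi(W)>2k$. Then $W$ has disjoint subsets $Z$ and $L$ such that $Z$ is elementary, every node of $L$ is attached to $Z$, and $\chi(L)>k$.
\end{lem}
\begin{proof}
We may assume that $W$ is elementary. Suppose that no such subsets exist. Fix disjoint palettes $P_0$ and $P_1$ of $k$ colors each, with subscripts read modulo two. A subset of $W$ is \emph{closed} if each of its ears that is contained in $W$ has size one.

Let $Z_{-1}:=\emptyset$. We construct closed elementary sets $Z_0\subset Z_1\subset\cdots$, each properly colored, such that $Z_i-Z_{i-1}$ is colored from $P_i$.

Let $L_0$ consist of any one node of $W$. For $i\ge1$, let $L_i$ be the set of nodes of $W-Z_{i-1}$ that are attached to $Z_{i-1}$. Since $W$ is elementary and $Z_{i-1}$ is closed, $L_i$ is nonempty unless $Z_{i-1}=W$. By assumption, $\chi(L_i)\le k$. Color $L_i$ properly from $P_i$.

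We claim that the elementary set $Z_{i-1}\cup L_i$ is properly colored. A monochromatic cycle $C$ in it must meet both $L_i$ and $Z_{i-1}$. Its color belongs to $P_i$, and so it avoids $Z_{i-1}-Z_{i-2}$. Thus $i\ge2$ and $C$ meets $Z_{i-2}$, whence $C$ contains an ear of $Z_{i-2}$. Since $Z_{i-2}$ is closed, this ear is a node of $L_{i-1}$. But $L_{i-1}\subseteq Z_{i-1}-Z_{i-2}$; a contradiction.

Starting from $Z_{i-1}\cup L_i$, as long as the current set has an ear $N\subseteq W$ with $|N|\ge2$, add $N$ and color it from $P_i$ using Lemma~\ref{lem:ear}. Every new cycle either lies in $N$ or contains $N$, so the coloring remains proper. The set also remains elementary. Let $Z_i$ be the closed set so obtained.

The construction ends with $Z_i=W$, which shows that $\chi(W)\le2k$; a contradiction.
\end{proof}

\subsection{Large $M$-chromatic number implies bipartite bisubdivisions}

Since $G$ may be bipartite, the hypothesis that $J$ is bipartite cannot be omitted from the following theorem.

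\begin{thm}\name{Unavoidable Conformal Bisubdivisions}\label{thm:subdiv}
Let $J$ be a bipartite graph that has a perfect matching of size $t$ and $m\ge1$ other edges. If $\chi(G,M)>t\cdot8^m$, then $G$ contains a bisubdivision $H$ of $J$ such that $M\cap E(H)$ is a perfect matching of $H$. In particular, $H$ is conformal.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:level} $m$ times, each time to the set $L$ just obtained. This gives disjoint elementary sets $Z_1,\dots,Z_m$, and a further set $L$ whose nodes are attached to all of them, with $|L|\ge\chi(L)>t\cdot4^m$. Label the ends of each $p\in L$ as $a_p$ and $b_p$.

Paint each equivalence class of each $Z_i$ red or blue, uniformly and independently. Call $p$ \emph{good} if, for every $i$, the vertex $\phi_i(a_p)$ is red and $\phi_i(b_p)$ is blue. By~\eqref{eq:attach}, this has probability $4^{-m}$. So some painting yields $t$ good nodes. Identify them with the given perfect matching of $J$, so that the vertices $a_p$ form one color class of $J$ and the vertices $b_p$ form the other.

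Let $a_pb_q$ be the $i$th remaining edge of $J$. Since $\phi_i(a_p)\not\sim\phi_i(b_q)$, deleting these two vertices from $G[Z_i]$ leaves a graph with a perfect matching. The symmetric difference of that matching with $Z_i$ contains an alternating path from $\phi_i(a_p)$ to $\phi_i(b_q)$ that starts and ends with nodes. Extend this path to $a_p$ and $b_q$. The $m$ odd paths so obtained, together with the $t$ good nodes, form $H$.
\end{proof}

\section{Arbitrary Pfaffian graphs}\label{sec:sixteen}

In a Pfaffian graph, two applications of the Level Lemma are enough. We shall shrink the two elementary sets to the ends of a single edge, and then compare signs of cycles through that edge.

\subsection{Hubs}

Throughout this subsection, $H$ is a graph with a Pfaffian orientation and a perfect matching. One node $y_1y_2$ is called the \emph{hub}, and $P$ is a set of other nodes. The ends of each $p\in P$ are labeled $a_p$ and $b_p$. A \emph{twisted square} is a cycle of the form $a_pb_pb_qa_qa_p$. Every alternating cycle has sign $-1$ by Proposition~\ref{prop:sign}.

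\begin{lem}\name{Hub Adjacent to Opposite Ends}\label{lem:opp}
Suppose that $y_1a_p$ and $y_2b_p$ are edges for every $p\in P$. Then:\\
(i) every cycle in $P$ is a twisted square;\\
(ii) each $p\in P$ lies in at most two twisted squares in $P$; and\\
(iii) if $p$ lies in two of them, then $y_1b_p$ is not an edge.
\end{lem}
\begin{proof}
By switching, we may assume that $s(y_2,y_1)=s(y_1,a_p)=s(a_p,b_p)=1$ for all $p\in P$. The cycle $y_1a_pb_py_2y_1$ then shows that $s(b_p,y_2)=-1$. Let $Q$ be an alternating path in $H[P]$, from some $a_p$ to some $b_q$, that starts and ends with nodes. Closing it through the hub shows that
\begin{equation}\label{eq:path}
s(Q)=1.
\end{equation}

Suppose that a cycle $C$ in $P$ traverses two nodes $p$ and $q$, each from its $a$-end to its $b$-end. The subpaths of $C$ from $a_p$ to $b_q$ and from $a_q$ to $b_p$ cover $C$, and overlap precisely in $p$ and $q$. By~\eqref{eq:path}, $s(C)=1$; a contradiction. As $C$ may be traversed in either direction, it has only two nodes, and they are traversed in opposite senses. This proves (i).

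Now let $p$ form twisted squares with distinct nodes $q$ and $r$. The square on $p$ and $q$ gives $s(b_q,b_p)s(a_p,a_q)=1$. Applying~\eqref{eq:path} to $a_qb_qb_pa_pa_rb_r$ gives $s(b_q,b_p)s(a_p,a_r)=-1$. Hence $s(a_p,a_q)=-s(a_p,a_r)$, which proves (ii). If $y_1b_p$ were an edge, the alternating cycles $y_1b_pa_pa_qb_qy_2y_1$ and $y_1b_pa_pa_rb_ry_2y_1$ would have opposite signs. This proves (iii).
\end{proof}

\begin{lem}\name{Hub Adjacent to the Same End}\label{lem:same}
Suppose that $y_1a_p$ and $y_2a_p$ are edges for every $p\in P$. Then $P$ has a $2$-coloring in which no twisted square is monochromatic.
\end{lem}
\begin{proof}
Color $p$ with $\varepsilon(p):=s(y_1,a_p)s(y_2,a_p)$. If $p$ and $q$ form a twisted square, consider the alternating cycles $y_1a_pb_pb_qa_qy_2y_1$ and $y_1a_qb_qb_pa_py_2y_1$. They traverse the odd path $a_pb_pb_qa_q$ in opposite directions, so the product of their signs is $-\varepsilon(p)\varepsilon(q)$. Both signs are $-1$, whence $\varepsilon(p)\ne\varepsilon(q)$.
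\end{proof}

Interchanging $a_p$ and $b_p$ for all $p$ simultaneously does not change the twisted squares. So both lemmas may also be used with the roles of the labels $a$ and $b$ reversed.

\subsection{Attached to two elementary sets implies four colors}

\begin{lem}\label{lem:four}
Let $G$ be Pfaffian, and let $Z_1,Z_2,L$ be disjoint subsets of $M$. Suppose that $Z_1$ and $Z_2$ are elementary, that some edge joins $V(Z_1)$ to $V(Z_2)$, and that every node of $L$ is attached to both $Z_1$ and $Z_2$. Then $\chi(L)\le4$.
\end{lem}
\begin{proof}
A \emph{link} is a path from some $x_1\in V(Z_1)$ to some $x_2\in V(Z_2)$ that is either an edge, or a path of length three whose middle edge is a node of $L$. Given a link $\lambda$, let $L_\lambda$ be the set of nodes of $L$ that are not on $\lambda$. Obtain $H_\lambda$ from $G[L_\lambda]$ by adding a hub $y_1y_2$, and joining $y_i$ to each $t\in V(L_\lambda)$ with $\phi_i(t)\not\sim x_i$.

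We claim that $H_\lambda$ is Pfaffian. In the conformal subgraph $G[Z_1\cup Z_2\cup L]$, shrink the disjoint odd sets
\[
X_1:=V(Z_1)-x_1\qquad\text{and}\qquad X_2:=V(Z_2)\cup V(\lambda)
\]
to $y_1$ and $y_2$. Each $w\in V(Z_1)$ with $w\not\sim x_1$ is outer in $X_1$. Each $w\in V(Z_2)$ with $w\not\sim x_2$ is outer in $X_2$, since the odd path $\lambda$ is matchable. Moreover, $x_1$ is outer in $X_2$ and its mate is outer in $X_1$, so $y_1y_2$ is an edge. Thus $H_\lambda$ is a spanning subgraph of the shrunken graph, and the claim follows from Lemma~\ref{lem:shrink}.

Fix a link $\mu$ that is an edge $v_1v_2$, where $v_i\in V(Z_i)$. Let $S$ be the set of nodes $p\in L$ that have an end $b_p$ with $\phi_1(b_p)\sim v_1$ and $\phi_2(b_p)\sim v_2$; label the other end $a_p$. Let $O:=L-S$.

By~\eqref{eq:attach}, at most one end $t$ of any node satisfies $\phi_1(t)\sim v_1$, and at most one satisfies $\phi_2(t)\sim v_2$. For a node of $O$, no end satisfies both. So the ends of each $p\in O$ may be labeled in such a way that $\phi_1(a_p)\not\sim v_1$ and $\phi_2(b_p)\not\sim v_2$.

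Apply Lemma~\ref{lem:opp} to $O$ in $H_\mu$. The cycles in $O$ are twisted squares. Let $F$ be the graph on $O$ in which two nodes are adjacent if they form a twisted square. Then $F$ has maximum degree at most two, and $\chi(O)$ is the ordinary chromatic number of $F$. In particular, we are done if $S=\emptyset$.

Henceforth, $S\ne\emptyset$. For $z\in S$, let $\lambda(z)$ be the link $\phi_1(a_z)\,a_z\,b_z\,\phi_2(b_z)$. Note that $\phi_1(a_z)\not\sim v_1$ and $\phi_2(b_z)\sim v_2$. Consequently, for every $t\in V(L-z)$, the following hold in $H_{\lambda(z)}$:
\begin{equation}\label{eq:link}
\text{if $\phi_1(t)\sim v_1$ then $y_1t$ is an edge;\quad if $\phi_2(t)\not\sim v_2$ then $y_2t$ is an edge.}
\end{equation}
We finish by showing that two colors suffice for each of $O$ and $S$.

\smallskip
\noindent{\bf The set $O$.}
Let $P$ be the set of nodes of a cycle of $F$. For each $p\in P$, Lemma~\ref{lem:opp}(iii) shows that $y_1b_p$ is not an edge of $H_\mu$; that is, $\phi_1(b_p)\sim v_1$. Choose any $z\in S$. By~\eqref{eq:link}, $b_p$ is adjacent to both $y_1$ and $y_2$ in $H_{\lambda(z)}$. By Lemma~\ref{lem:same}, $|P|$ is even. So $F$ is bipartite and $\chi(O)\le2$.

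\smallskip
\noindent{\bf The set $S$.}
For distinct $p,z\in S$, it follows from~\eqref{eq:attach} and~\eqref{eq:link} that $y_1b_p$ and $y_2a_p$ are edges of $H_{\lambda(z)}$. By Lemma~\ref{lem:opp}(i), every cycle in $S$ that misses some node $z$ of $S$ is a twisted square.

In $H_\mu$, the vertex $a_p$ is adjacent to both $y_1$ and $y_2$ for every $p\in S$. Take the $2$-coloring of $S$ given by Lemma~\ref{lem:same}. If it is nonconstant, then a monochromatic cycle would miss a node and so be a twisted square; hence the coloring is proper. If it is constant, then there are no twisted squares, and every cycle in $S$ contains all of $S$. In that case, either $|S|=1$ or any nonconstant $2$-coloring is proper. Thus $\chi(S)\le2$.
\end{proof}

\subsection{Pfaffian graphs that need four colors}

\begin{prop}\label{prop:wheel}
Let $W$ be an odd wheel, let $G$ be the Cartesian product $W\square K_2$, and let $M$ consist of the edges between the two copies of $W$. Then $G$ is Pfaffian and $\chi(G,M)=4$.
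\end{prop}
\begin{proof}
Every even cycle of $W$ is conformal, as noted by Dalwadi, Shenvi Pause, Diwan and Kothari~\cite{DPDK}. Since $W$ is planar, it therefore has an orientation in which every even cycle has sign $-1$. As in~\cite{YZ}, use this orientation on the first copy and its reverse on the second, and direct $M$ from the first copy to the second.

An $M$-alternating cycle projects either to an even cycle of $W$, or to an edge traversed once in each direction. It has the same sign as its projection, and that sign is $-1$ in both cases. So $G$ is Pfaffian by Proposition~\ref{prop:sign}. Each edge of $W$ gives an alternating $4$-cycle, and so the proper colorings of $M$ are precisely the proper vertex colorings of $W$. The latter need exactly four colors.
\end{proof}

\subsection{Main Theorem: coloring Pfaffian graphs}

\begin{thm}\name{Sixteen Colors for Pfaffian Graphs}\label{thm:main}
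If $G$ is Pfaffian, then $\chi(G,M)\le16$ for every perfect matching $M$.
\end{thm}
\begin{proof}
Suppose that $\chi(M)>16$. Lemma~\ref{lem:level} gives an elementary set $Z_1$, and a set $L_1$ of nodes attached to it, with $\chi(L_1)>8$. Applied to $L_1$, it gives an elementary set $Z_2\subseteq L_1$, and a set $L\subseteq L_1-Z_2$ of nodes attached to $Z_2$, with $\chi(L)>4$. The nodes of $Z_2\cup L$ are attached to $Z_1$; in particular, some edge joins $V(Z_1)$ to $V(Z_2)$. This contradicts Lemma~\ref{lem:four}.
\end{proof}

By Proposition~\ref{prop:wheel}, the optimal constant in Theorem~\ref{thm:main} lies between four and sixteen. We leave its exact value open, and close with two consequences of our results. The first follows from Theorem~\ref{thm:two} and Lemma~\ref{lem:bic}, since a bisubdivision of the prism reduces to the prism by bicontractions.

\begin{cor}
A Pfaffian graph $G$ is prism-free if and only if $\chi(H,N)\le2$ for every graph $H$ obtained from a conformal subgraph of $G$ by bicontractions, and every perfect matching $N$ of $H$.\qed
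\end{cor}

A subset of $M$ is \emph{forcing} if no other perfect matching contains it. The complement of any color class of a proper coloring is forcing. Choosing the largest class gives the following.

\begin{cor}
Every perfect matching $M$ of a Pfaffian graph has a forcing set of size at most $\frac{15}{16}|M|$. If the graph is prism-free, then $M$ has a forcing set of size at most $\frac12|M|$.\qed
\end{cor}

\end{document}
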